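\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\K}{\mathsf K}
\newcommand{\kk}{\mathsf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Til}{Til}
\DeclareMathOperator{\dist}{dist}

\title{A variational principle for tilings by bars}
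\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniformly random tilings of large planar regions by horizontal $m\times1$ bars and vertical $1\times n$ bars. Except for dominoes, the height function of such a tiling takes values in a tree of exponential growth. We prove a variational principle for the number of tilings, together with large deviation estimates at speed $N^2$, for boundary conditions given by arbitrary tilings of the plane. The local entropy is not a function of the slope alone. It also depends on the reduced word along which the height moves. We show that it does so only through the frequencies of finite subwords, with no assumption of periodicity or ergodicity.

The proof combines an extension theorem for height functions, a surgery along short level sets, and a rearrangement that straightens level lines at negligible cost in entropy.
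\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and main results}
A \emph{cell} is a unit square of the lattice, named by its lower left corner $c\in\Z^2$. Fix integers $m,n\ge2$. A \emph{tiling} of a set of cells is a partition of it into horizontal $m\times1$ bars and vertical $1\times n$ bars.

For $m=n=2$ these are domino tilings. Cohn, Kenyon and Propp \cite{CKP01} proved that the entropy of a large region is then the maximum of a local functional of the height function. Their variational principle has been extended to broad classes of real-valued height functions \cite{She05,LT24} and to dimers in three dimensions \cite{CSW23}. It is also the starting point for explicit limit shapes, such as the recent one for alternating sign matrices \cite{BO26}.

We assume throughout that $(m,n)\ne(2,2)$. The basic example is that of straight trominoes, $m=n=3$. Building on \cite{CL90,Thu90}, C.~Kenyon and R.~Kenyon \cite{KK92} gave such tilings a height function in the free product $\Z/m*\Z/n$. Menz and Tassy \cite{MT20} displayed a simulation of a large tromino tiling, as an example of a limit shape outside the reach of the methods for real-valued heights. They then proved a variational principle for a related model, graph homomorphisms to a regular tree. To our knowledge, none has been proved for bars, for any $(m,n)\neq(2,2)$. We prove one here for all $m$ and $n$.

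We use the following form of the Kenyon--Kenyon height. Let $\Gamma$ be the complete bipartite graph with vertices $a_i$ ($i\in\Z/m$) and $b_j$ ($j\in\Z/n$). Give the edge $a_ib_j$ the \emph{label} $(i,j)$. Let $\T$ be the universal cover of $\Gamma$, with the induced labels and the graph distance $d$.

\begin{definition}\label{d.height}
A map $f$ from $\Z^2$ to the vertices of $\T$ is a \emph{height function} if the following holds for all adjacent cells $c,c'$. If their common side is on the line $x=i$, every edge of the geodesic $[f(c),f(c')]$ has first label $i$ mod $m$. If it is on the line $y=j$, every such edge has second label $j$ mod $n$. A \emph{pattern} on a set of cells is the restriction of a height function to that set.
\end{definition}

Tilings of the plane correspond to height functions modulo deck transformations (Lemma~\ref{l.bij}). Different geodesics of $\T$ carry different labels, and we have to keep track of them. A \emph{word} is a non-backtracking path $w:\Z\to\Gamma$. Let $\cW$ be the compact space of words, $\tau$ the shift, and $\cP$ the set of $\tau$-invariant probability measures on $\cW$. A word lifts to a geodesic $\gamma:\Z\to\T$, and we write $\gamma(t)=\gamma(\lfloor t\rfloor)$ for real $t$. We call words $w_j$ \emph{$\nu$-equidistributed at scale $L_j\to\infty$} if
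\[
\frac1{L_j}\sum_{aL_j\le t<bL_j}\delta_{\tau^tw_j}\longrightarrow(b-a)\nu\qquad\text{weakly, for all }a<b.
\]
Let $\Lambda_L=\{0,\dots,L-1\}^2$. For a slope $u\in\R^2$, let $Z_w(L,u,t,\rho)$ be the number of patterns $f$ on $\Lambda_L$ with
\[
d\big(f(c),\gamma(t+u\cdot c)\big)\le\rho\qquad\text{for all }c\in\Lambda_L.
\]
The possible slopes form a quadrilateral $P(\nu)$, described in Section~\ref{s.functional}. Our first result says that the exponential growth of $Z_w$ sees the word only through $\nu$.

\begin{theorem}\label{t.local}
For $\nu\in\cP$ and $u\in P(\nu)$ there is a number $s(\nu,u)\ge0$ such that, for every sequence of words $w_j$ that is $\nu$-equidistributed at scale $L_j$,
\[
\lim_{\e\downarrow0}\liminf_{j\to\infty}\frac{\log Z_{w_j}(L_j,u,0,\e L_j)}{L_j^2}
=\lim_{\e\downarrow0}\limsup_{j\to\infty}\frac{\log Z_{w_j}(L_j,u,0,\e L_j)}{L_j^2}=s(\nu,u).
\]
\end{theorem}

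We turn to general domains. Let $\Delta=[-1,1]^2$. Let $\Omega$ be an open set with $\overline\Omega\subset(-1,1)^2$, whose boundary has measure zero and which is the interior of its closure. For each $N$, let $f_N$ be a height function and let $R_N$ be a finite union of its tiles, with connected complement. We assume that each compact subset of $\Omega$ is eventually covered by $R_N/N$, and that each neighbourhood of $\overline\Omega$ eventually contains $R_N/N$. The tilings of $R_N$ are in bijection with
\[
\cH_N=\{\text{height functions equal to $f_N$ off }R_N\}.
\]

For $p,q\in\T$ let $E_{pq}=\sum_{0\le t<d(p,q)}\delta_{\tau^tw}$, where $w$ is the word of a geodesic passing through $p$ at time $0$ and then through $q$. The choice of geodesic does not matter in the limit below.

\begin{definition}\label{d.conv}
The boundary conditions $f_N$ \emph{converge} if there are a compact real tree $(\cS,d)$, a continuous map $g_0:\Delta\to\cS$, finite measures $(\mu_{pq})_{p,q\in\cS}$ on $\cW$, and maps $\iota_N:\cS\to\T$ such that
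\begin{enumerate}[label=(\roman*),leftmargin=26pt]
\item $N^{-1}d(\iota_Np,\iota_Nq)\to d(p,q)$, uniformly in $p,q\in\cS$;
\item $N^{-1}E_{\iota_Np,\iota_Nq}\to\mu_{pq}$ weakly, for all $p,q\in\cS$;
\item $d\big(f_N(c),\iota_Ng_0(c/N)\big)=o(N)$, uniformly over cells $c\in N\Delta$.
\end{enumerate}
\end{definition}

Every sequence $(f_N)$ has a convergent subsequence (Lemma~\ref{l.compact}). Let $S_N$ be the subtree spanned by $\iota_N(\cS)$ and $f_N(N\Delta)$, and let $\pi_N$ be the nearest point projection onto it. For $g:\Delta\to\cS$ put
\[
B_N(g,\e)=\big\{f\in\cH_N:\ d\big(\pi_Nf(c),\iota_Ng(c/N)\big)\le\e N\text{ for all }c\in N\Delta\big\}.
\]
The compact set $\cA$ of admissible profiles and the functional $\Ent$ are defined in Section~\ref{s.functional}.

\begin{theorem}\label{t.main}
Suppose that the boundary conditions converge.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
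\item For every $g\in\cA$,
\[
\lim_{\e\downarrow0}\liminf_{N\to\infty}\frac{\log|B_N(g,\e)|}{N^2}=\lim_{\e\downarrow0}\limsup_{N\to\infty}\frac{\log|B_N(g,\e)|}{N^2}=\Ent(g).
\]
\item The number $\Til(R_N)$ of tilings of $R_N$ satisfies
\[
\lim_{N\to\infty}\frac{\log\Til(R_N)}{N^2}=\max_{g\in\cA}\Ent(g).
\]
\item For every $\e>0$ there is $c>0$ such that, for large $N$, a uniform element of $\cH_N$ lies in $B_N(g,\e)$ for some maximizer $g$ with probability at least $1-e^{-cN^2}$.
\end{enumerate}
\end{theorem}

Thus the projected height function satisfies a large deviation principle with speed $N^2$ and rate $\max\Ent-\Ent(g)$. The tree $\cS$ may be chosen larger than $g_0(\Delta)$, so the theorem also gives the cost of an excursion into any prescribed branch of $\T$.

The words cannot be left out of the boundary data. In the next statement $s_0>0$ is the entropy per cell of large rectangles, defined in \eqref{e.s0}.

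\begin{corollary}\label{c.words}
Let $m\ge3$ and $\Omega=(-\frac12,\frac12)^2$. There are two convergent sequences of boundary conditions, with the same segment $\cS$ and the same linear profile $g_0$, whose regions $R_N^\pm$ satisfy
\[
\lim_{N\to\infty}\frac{\log\Til(R_N^-)}{N^2}=0,\qquad\lim_{N\to\infty}\frac{\log\Til(R_N^+)}{N^2}\ge\frac{m-2}{m-1}\,s_0.
\]
\end{corollary}

So a variational principle of the form in \cite{CKP01,MT20}, which records only distances between heights, is false for bars. In the model of \cite{MT20} all geodesics are equivalent under the automorphisms of the tree, and the issue does not arise.

The closest earlier result to Theorem~\ref{t.local} is due to Krieger, Menz and Tassy \cite{KMT17}. They treat homomorphisms to $\Z$ in a stationary ergodic potential that depends on the height, and obtain a variational principle in probability from a superadditive ergodic theorem. In our problem the word plays the role of the potential, but it is dictated by the boundary. It is deterministic, its statistics need not be ergodic, and it changes the set of possible slopes.

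Two questions remain open. We have no formula for $s$. We also do not prove that $s$ is strictly concave in the slope or that the maximizer is unique, so part (c) gives a limit shape only when uniqueness holds. Strict convexity is likewise left open in \cite{MT20,KMT17}.

We mention some other work on bars. Tileability of simply connected regions is decidable in polynomial time \cite{KK92,Rem05}, while the problem for general regions is NP-complete \cite{BNRR95}. Extension theorems of Kirszbraun type for tilings were developed in \cite{Tas14,PST16}; we prove the version we need in Lemma~\ref{l.ext}. Ghosh, Dhar and Jacobsen \cite{GDJ07} observed that the transfer matrix for trominoes splits into exponentially many sectors indexed by irreducible words, and estimated the entropy of the empty word numerically. Dhar and Rajesh \cite{DR21} studied the entropy of long bars.

\subsubsection{Description of the entropy functional}\label{s.functional}
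Let $(i,j)$ and $(i',j')$ be the labels of the edges by which a word $w$ enters and leaves $w(0)$. Write $\langle\cdot\rangle_m\in\{0,\dots,m-1\}$ for the residue mod $m$, and put
\[
\kk(w)=\big[-\langle i-i'\rangle_m,\langle i'-i\rangle_m\big]\times\big[-\langle j-j'\rangle_n,\langle j'-j\rangle_n\big].
\]
This is a horizontal or vertical segment that extends at least one unit on each side of the origin. The two kinds alternate along a word. For a finite invariant measure $\mu$, let $\K(\mu)$ be the rectangle obtained by integrating the four endpoints against $\mu$. With $h(\K,u)=\max_{z\in\K}u\cdot z$, we set
\[
P(\nu)=\{u\in\R^2:h(\K(\nu),u)\le1\}.
\]
Since $\K(\nu)\supset[-\frac12,\frac12]^2$, we have $|u_1|+|u_2|\le2$ on $P(\nu)$.

The \emph{admissible profiles} are
\[
\cA=\big\{g:\Delta\to\cS:\ g=g_0\text{ off }\Omega,\ \ y-x\notin\operatorname{int}\K(\mu_{g(x)g(y)})\text{ for all }x,y\in\Delta\big\}.
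\]
They are $2$-Lipschitz, and $\cA$ is compact in the uniform metric. By Lemma~\ref{l.diff}, at almost every $x$ a profile $g\in\cA$ is of one of two kinds. It may be \emph{flat}, meaning that $d(g(x+z),g(x))=o(|z|)$. We then put $s_g(x)=s_0$. Otherwise there are a unit speed arc $\sigma$ with $\sigma(0)=g(x)$, a measure $\nu\in\cP$ and a slope $u\in P(\nu)\setminus\{0\}$ such that
\begin{equation}\label{e.tangent}
d\big(g(x+z),\sigma(u\cdot z)\big)=o(|z|),\qquad\lim_{\delta\downarrow0}\delta^{-1}\mu_{\sigma(a\delta)\sigma(b\delta)}=(b-a)\nu\quad\text{for }a<b.
\end{equation}
We then put $s_g(x)=s(\nu,u)$. Reversing $\sigma$ reverses $\nu$ and negates $u$, which does not change $s$. Finally,
\[
\Ent(g)=\int_\Omega s_g(x)\,dx.
\]
The integrand has the following properties.

\begin{theorem}\label{t.props}
The function $s$ is bounded and upper semicontinuous in $(\nu,u)$. For each $\nu$, it is concave and continuous in $u\in P(\nu)$, equals $s_0$ at $u=0$, and vanishes on the boundary of $P(\nu)$.
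\end{theorem}

\subsection{Proof ideas}

\subsubsection{Passing from one word to another}
Two words with the same statistics need not have any long subword in common, so subadditivity does not compare them. We cut the first word into pieces of length $\ell$, where $\ell$ grows so slowly that both words contain each piece equally often. In a tiling, each piece occupies a band between two level lines. These bands cannot be stacked in a different order, because their boundaries wind.

We therefore straighten them. A Lipschitz function is nearly affine on most squares of some intermediate size. This idea was used by Basu, Ganguly and Sly \cite{BGS21} for the large deviations of first passage percolation. Each band then consists of nearly affine parts, which we cut up and reassemble in fine alternating stripes, as in the lamination constructions of the calculus of variations \cite{Dac08}. By the divergence theorem, the mean slope of almost every band is nearly parallel to $u$. The new bands can be made straight and parallel, and so they can be stacked in the order required by the second word.

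\subsubsection{Excursions into other branches}
A height function can leave the subtree spanned by its boundary values and follow words over which we have no control. We cannot bound the entropy of such excursions square by square, since we do not know that $s\le s_0$. We use instead that an excursion is closed. By the pigeonhole principle, one level set of the distance to the subtree is short. We cut along it and retile the inside with small flat squares. Das, Liao and Mucciconi \cite{DLM24} choose a short level set in this way before exchanging parts of two six-vertex height functions. Once the excursions are removed, Theorem~\ref{t.main} follows from Theorem~\ref{t.local} by a covering argument.

\subsection*{Outline}
Section~\ref{s.surgery} develops the surgery of height functions. Section~\ref{s.local} proves Theorems~\ref{t.local} and~\ref{t.props}. Section~\ref{s.global} proves Theorem~\ref{t.main} and Corollary~\ref{c.words}. Two standard facts about Lipschitz maps are in Appendix~\ref{s.app}.

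\subsection*{Notation and conventions}
We write $M=\max(m,n)$, $\LL=mn\Z^2$ and $\log^+x=\log\max(x,1)$. The letter $C$ denotes constants that depend on $m,n$, and also on the parameter $\eta$ of Definition~\ref{d.slack} when it is present. One map is \emph{within $\rho$} of another if their distance is at most $\rho$ at every cell considered. We write $a\ll b$ if $a/b\to0$. The side lengths $k,k',k_i,K,L_0$ are multiples of $mn$.

\section{Surgery of height functions}\label{s.surgery}

This section collects the operations on height functions that we need. In Section~\ref{s.ext} we characterize patterns and deduce a gluing lemma. In Section~\ref{s.count} we estimate how cutting, gluing, dilating and pruning change their number.

\subsection{Extension and gluing}\label{s.ext}
An \emph{$(i,j)$-block} is an $m\times n$ rectangle whose lower left cell is congruent to $(i,j)$ mod $(m,n)$. If an edge $e$ of $\T$ has label $(i,j)$, we also call it an \emph{$e$-block}. Definition~\ref{d.height} can be restated as follows:
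\begin{equation}\label{e.blocks}
\text{for each edge $e$, the cells mapped to a given side of $e$ form a union of $e$-blocks.}
\end{equation}
Hence height functions can be translated by $\LL$, and composed with the projection $\pi_S$ onto any subtree $S$. The heights of adjacent cells lie in a common star of $\T$, so they are at distance at most $2$. In particular, a cell has at most $C$ possible heights once the height of a neighbour is known.

\begin{lemma}\label{l.bij}
Tilings of the plane are in bijection with height functions modulo deck transformations. If $R$ is a finite union of tiles of $f$ with connected complement, then the tilings of $R$ are in bijection with the height functions that equal $f$ off $R$.
\end{lemma}

\begin{proof}
In a tiling, give a cell the \emph{type} $a_i$ if it lies in a horizontal bar with ends on lines $x\equiv i$. Give it the type $b_j$ if it lies in a vertical bar with ends on lines $y\equiv j$. The type of a cell determines its tile.

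Let $f$ be a height function and $p$ a vertex over $a_i$. Applying \eqref{e.blocks} to the edges at $p$ shows that $f^{-1}(p)$ is a union of horizontal bars with ends on lines $x\equiv i$. Vertices over $b_j$ are similar. So $f$ defines a tiling, and $f(c)$ lies over the type of $c$.

Now take a tiling, and two cells adjacent across the line $x=i$. Their types are equal, or both lie in the star of $a_i$. Join the types by the trivial path in the first case, and by the non-backtracking path in that star otherwise. Do the same across $y=j$ with the star of $b_j$. A height function with this tiling must lift these paths, so it is determined by one value. The four paths around a lattice point $(i,j)$ lie in the union of the stars of $a_i$ and $b_j$, which is a tree. Their concatenation is therefore null-homotopic, so the lift exists, and it is a height function. For the last assertion, note that the path joining two adjacent cells depends only on their tiles.
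\end{proof}

Let $p\neq q$ be vertices, and let $e_1,\dots,e_r$ be the edges of $[p,q]$ in order. Let $\K(p,q)$ be the sum of the segments $\kk$ attached to the $r-1$ interior vertices of $[p,q]$, and put $\K(p,p)=\{0\}$. Then $\K(q,p)=-\K(p,q)$. Moving an endpoint by one step adds or removes at most one segment.

For a set $X$ of cells, let $X^e$ be the union of the $e$-blocks that meet $X$. Define
\[
B(c;p,q)=\big(\cdots(\{c\}^{e_1})^{e_2}\cdots\big)^{e_r},\qquad B(c;p,p)=\varnothing.
\]
If $X$ is a union of $e_t$-blocks, then $X^{e_{t+1}}$ is the sum of $X$ and the segment attached to the vertex between $e_t$ and $e_{t+1}$. So for $p\ne q$ the set $B(c;p,q)$ is a rectangle and, as sets of cells,
\begin{equation}\label{e.BK}
c+\K(p,q)\subset B(c;p,q)\subset c+\K(p,q)+(-M,M)^2.
\end{equation}
Call the pairs $(c,p)$ and $(c',q)$ \emph{compatible} if $c'\notin B(c;p,q)$. This relation is symmetric, because
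\begin{equation}\label{e.adj}
X^e\cap Y\ne\varnothing\iff X\cap Y^e\ne\varnothing.
\end{equation}

\begin{lemma}\label{l.ext}
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item If $f$ is a height function and $q\ne f(c)$, then $f$ maps $B(c;f(c),q)$ to the side of the last edge of $[f(c),q]$ that contains $f(c)$.
\item A map $f$ from a set of cells to $\T$ is a pattern if and only if the pairs $(c,f(c))$ are pairwise compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of cells mapped to the side of $e_t$ containing $f(c)$ is a union of $e_t$-blocks, and it increases with $t$. Induction on $t$ gives (a), and with it the necessity in (b).

For sufficiency we add one cell $c_*$ at a time. The set $B(c;p,q)$ grows without bound in all four directions as $q$ moves away from $p$. So the vertices $q$ for which $(c_*,q)$ is compatible with $(c,p)$ form a finite subtree containing $p$. We call it the subtree \emph{allowed} by $(c,p)$.

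Suppose that $(c,p)$ and $(c',p')$ allow disjoint subtrees. Then some edge $e_t$ of $[p,p']=(e_1,\dots,e_r)$ separates these subtrees. Hence $c_*$ lies both in $(\cdots\{c\}^{e_1}\cdots)^{e_t}$ and in $(\cdots\{c'\}^{e_r}\cdots)^{e_t}$. Repeated use of \eqref{e.adj} gives $c'\in B(c;p,p')$, so the two pairs are not compatible. The allowed subtrees therefore meet pairwise. By the Helly property of trees they have a common vertex, which we assign to $c_*$.

In the end we have a pairwise compatible map on $\Z^2$. If $e$ separates $f(c)$ from $f(c')$, then $\{c\}^e\subset B(c;f(c),f(c'))$, so $c'\notin\{c\}^e$. This is \eqref{e.blocks}.
\end{proof}

From now on $w$ is a word with lift $\gamma$. For real $t\le t'$ put $\K_w(t,t')=\sum_{t<i\le t'}\kk(\tau^iw)$. This rectangle is within bounded Hausdorff distance of $\K(\gamma(t),\gamma(t'))$.

\begin{definition}\label{d.slack}
Let $0<\eta<1$ and $\rho\ge1$. A vector $v$ is \emph{$(\eta,\rho)$-slack on an interval $I$} if $|v|\le1/\eta$ and
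\[
h(\K_w(t,t'),v)\le(1-\eta)(t'-t)+\rho\qquad\text{for all }t\le t'\text{ in }I.
\]
A real function $\varphi$ on a square is \emph{$(\eta,\rho)$-slack} if, whenever $\varphi(x)\le\varphi(y)$, there is a vector $v$ with $|v|\le1/\eta$ such that
\[
\eta\big(\varphi(y)-\varphi(x)\big)\le v\cdot(y-x),\qquad h\big(\K_w(\varphi(x),\varphi(y)),v\big)\le(1-\eta)\,v\cdot(y-x)+\rho.
\]
\end{definition}

Slack functions are $\eta^{-2}$-Lipschitz. The vectors that are slack on $I$ form a convex set. So a continuous piecewise affine function with values in $I$ is slack if its gradients are slack on $I$: take for $v$ the mean gradient along $[x,y]$.

\begin{lemma}[Gluing]\label{l.glue}
There is $C_1=C_1(\eta,m,n)$ with the following property. Let $\varphi$ be $(\eta,\rho)$-slack on a square $Q$. Suppose we are given patterns within $\rho$ of $\gamma\circ\varphi$, on a possibly empty family of subsets of $Q$ at mutual distance at least $C_1\rho$. Then they have a common extension to a height function that is within $C\rho$ of $\gamma\circ\varphi$ on $Q$.
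\end{lemma}

\begin{proof}
Let $t=\varphi(x)\le t'=\varphi(y)$ and $D=\dist(y-x,\K_w(t,t'))$. Testing against $v$ gives $D/\eta\ge\eta^2(t'-t)-\rho$. Also $D\ge|y-x|-M(t'-t+1)$. Together these give $D\ge|y-x|/C-C\rho$.

Add single cells $c$, with value $\gamma(\varphi(c))$, until the family is maximal subject to the separation condition. For cells $c,c'$ in different sets, with values $p,p'$, we get
\[
\dist\big(c'-c,\K(p,p')\big)\ge|c'-c|/C-C\rho.
\]
This exceeds $2M$ if $C_1$ is large. By \eqref{e.BK} and Lemma~\ref{l.ext} an extension exists. Every cell of $Q$ is within $C_1\rho$ of a prescribed cell, which gives the last claim.
\end{proof}

\subsection{Counting lemmas}\label{s.count}
Put
\[
\psi_{k,\rho}(t,u)=k^{-2}\log^+Z_w(k,u,t,\rho).
\]
For $1\le\rho\le k$ this is at most $C$. If also $|u|\le3$, it depends on $w$ only through its restriction to $[t-Ck,t+Ck]$.

\begin{lemma}[Cutting and placing]\label{l.cut}
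Let $1\le\rho\le k$.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item If $|u|\le3$ and $K\ge k$, then
\[
\log Z_w(K,u,t,\rho)\le\int_{[0,K]^2}\psi_{k,\rho+C}(t+u\cdot x,u)\,dx+CkK.
\]
\item Let $\varphi$ be $(\eta,\rho)$-slack on a square $Q$. Let $D$ be the set of $x$ such that $x+[-2k,2k]^2$ lies in $Q$ and $\varphi$ is affine on it. The number of patterns on $Q$ within $C\rho$ of $\gamma\circ\varphi$ is at least
\[
\exp\Big(\big(1-C\rho/k\big)\int_D\psi_{k,\rho}\big(\varphi(x),\nabla\varphi(x)\big)\,dx\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z(x)$ be $x$ rounded down to $\LL$.

(a) For $\xi\in[0,k)^2$, the squares $z(x)+\Lambda_k$ with $x\in\xi+k\Z^2$ partition the cells. Those contained in $\Lambda_K$ cover all of it except for $CkK$ cells. On the square indexed by $x$ there are at most $Z_w(k,u,t+u\cdot x,\rho+C)$ possible restrictions. Take logarithms and average over $\xi$.

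(b) Use a grid $\xi+k'\Z^2$ with $k'=k+C\rho$. For each grid point $x\in D$ with $Z_w(k,\nabla\varphi(x),\varphi(x),\rho)\ge1$, place any one of the patterns so counted on $z(x)+\Lambda_k$. It is within $\rho+C$ of $\gamma\circ\varphi$, so Lemma~\ref{l.glue} extends every such choice. Take logarithms and average over $\xi\in[0,k')^2$.
\end{proof}

The next lemma creates slack at a small cost in entropy.

\begin{lemma}[Dilation]\label{l.dilate}
Let $a\ge1$ be an integer and $\lambda=1+1/a$. If $amn$ divides $k$ and $|u|\le3$, then
\[
Z_w(\lambda k,u/\lambda,t,\rho+C)\ge Z_w(k,u,t,\rho).
\]
\end{lemma}

\begin{proof}
Move the cells by applying $x\mapsto x+mn\lfloor x/(amn)\rfloor$ to each coordinate. Each cell $c$ moves by an element of $\LL$, to a point $\lambda c+O(1)$. Differences of coordinates keep their signs and do not decrease in size. Since $B(c;p,q)-c$ is a rectangle containing $0$, compatible pairs remain compatible. So a moved pattern extends, and distinct patterns have distinct extensions. Every cell of $\Lambda_{\lambda k}$ is within bounded distance of a moved cell, which gives the tolerance $\rho+C$.
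\end{proof}

Write $\Til(A)$ for the number of tilings of $A$. By superadditivity,
\begin{equation}\label{e.s0}
s_0:=\sup_{a,b\ge1}\frac{\log\Til(am\times bn)}{abmn}=\lim_{a,b\to\infty}\frac{\log\Til(am\times bn)}{abmn}.
\end{equation}
A block has two tilings, so $s_0>0$.

We will use the following operation twice. If a height function is constant on an $e$-block, with value an endpoint of $e$, then the block is a union of parallel tiles. A square of side $L_0$ made of such blocks can be retiled arbitrarily. By Lemma~\ref{l.bij}, this changes the heights only inside the square, and by at most $4L_0$. Disjoint squares can be retiled one after another.

\begin{lemma}[Flat patterns]\label{l.flat}
For $\rho\ge1$, at most $\exp(s_0(k+C\rho)^2)$ patterns on $\Lambda_k$ are within $\rho$ of a given vertex. Moreover $\psi_{k,\rho}(t,0)\ge s_0-o(1)$ as $k,\rho\to\infty$, uniformly in $w$ and $t$.
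\end{lemma}

\begin{proof}
Let $p$ be the vertex and $e$ an edge at $p$. By Lemma~\ref{l.ext}, each such pattern extends to a height function equal to $p$ outside a fixed rectangle of $e$-blocks with sides at most $k+C\rho$. Now use Lemma~\ref{l.bij} and \eqref{e.s0}. For the second claim, start from the constant function $\gamma(t)$. Retile squares of side $L_0$, where $L_0\to\infty$ and $L_0\le\min(\rho/4,\sqrt k)$.
\end{proof}

\begin{lemma}[Pruning]\label{l.prune}
For each $\delta>0$, the following holds for all large $r$. Let $S$ be a subtree of $\T$ and $Q$ a square of side $L\ge r$. Let $\cF$ be a finite family of patterns on $Q$ that map the boundary cells of $Q$ into $S$. Then there is a family $\cF'$ of patterns on $Q$ with $|\cF'|\ge e^{-\delta L^2}|\cF|$, such that each $f'\in\cF'$ stays within $3r$ of $S$ and, for some $f\in\cF$,
\[
\pi_Sf'=\pi_Sf\quad\text{on }Q,\qquad f'=f\quad\text{on }f^{-1}(S).
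\]
\end{lemma}

\begin{proof}
Let $\omega$ denote quantities that tend to $0$ as $r\to\infty$, uniformly in $S$, $Q$ and $\cF$. An edge has \emph{depth} $t$ if its ends are at distances $t$ and $t+1$ from $S$.

Fix $f\in\cF$. There are fewer than $2L^2$ pairs of adjacent cells in $Q$, and the geodesic between the heights of each pair has at most two edges. So for some $t\in[r,2r)$, at most $4L^2/r$ of these geodesics contain an edge of depth $t$. Let $W_{ij}$ be the set of $c\in Q$ such that the path from $S$ to $f(c)$ contains an edge of depth $t$ with label $(i,j)$. These sets are disjoint and contain no boundary cell of $Q$. Each is a union of $(i,j)$-blocks with perimeter at most $4L^2/r$. A set is determined by its boundary, so $(t,(W_{ij}))$ takes at most $e^{\omega L^2}$ values.

Keep only the patterns with the most frequent value. Let $W=\bigcup W_{ij}$, and let $G$ be the number of their restrictions to $Q\setminus W$. Each pattern is determined by this restriction and by its tilings of the sets $W_{ij}$. Therefore
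\begin{equation}\label{e.prune}
|\cF|\le e^{\omega L^2}\,G\prod_{i,j}\Til(W_{ij}).
\end{equation}

Take $L_0$ of order $r^{1/3}$ and put $q=\Til(L_0\times L_0)\ge e^{(s_0-\omega)L_0^2}$. Cover $Q$ by a square $Q'$ of side at most $L+2L_0$, divided into $L_0$-squares made of $(i,j)$-blocks. Let $a_{ij}$ of these squares lie in $W_{ij}$, and let $b$ of them be disjoint from it. The others have total area at most $4L^2L_0^2/r\le\omega L^2$. Tilings of $W_{ij}$ and of its complement combine, so
\[
\Til(W_{ij})\,q^{b}\le\Til(Q')\le e^{s_0|Q'|}.
\]
It follows that $\Til(W_{ij})\le q^{a_{ij}}e^{\omega L^2}$.

For each of the $G$ restrictions choose a pattern $f$, and project it onto the $t$-neighbourhood of $S$. The result equals $f$ off $W$. On each block of $W_{ij}$ it is constant, with value an endpoint of an edge labelled $(i,j)$. Retile the $a_{ij}$ squares in all possible ways. This gives $G\prod q^{a_{ij}}$ distinct patterns. They have the required properties because $4L_0<r\le t<2r$. Comparison with \eqref{e.prune} finishes the proof.
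\end{proof}

\section{The local entropy}\label{s.local}

We now prove Theorems~\ref{t.local} and~\ref{t.props}. Define
\begin{equation}\label{e.defs}
s(\nu,u)=\sup\ \limsup_{j\to\infty}L_j^{-2}\log^+Z_{w_j}(L_j,u,0,\rho_j),
\end{equation}
where the supremum is over all words $w_j$ that are $\nu$-equidistributed at some scale $L_j$, and all $\rho_j=o(L_j)$.

Such words exist for every $\nu$ and every scale. Indeed, $\Gamma$ is not a cycle, so any two non-backtracking paths can be joined by a path of bounded length without backtracking. Join in this way independent samples of length $\sqrt{L_j}$ from $\nu$, and apply the law of large numbers.

A diagonal argument shows that the upper limit in Theorem~\ref{t.local} is at most $s(\nu,u)$. In Section~\ref{s.straight} we show that every sequence of words attains this value. The properties of $s$ are derived in Section~\ref{s.props}.

\subsection{Straightening the level lines}\label{s.straight}
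For an interval $I$ of length $\ell$, put
\[
e_I^{k,\rho}(v)=\frac1\ell\int_I\psi_{k,\rho}(t,v)\,dt.
\]
This average is approximately concave in $v$, if we allow the scale to increase.

\begin{lemma}[Lamination]\label{l.lam}
Fix $\eta$ and let $1\le\rho\ll k\ll\rho'\ll k'\ll\ell$. If $v$ and $v'$ are $(\eta,\rho)$-slack on $I$ and $p\in[0,1]$, then
\[
e_I^{k',\rho'}\big(pv+(1-p)v'\big)\ge p\,e_I^{k,\rho}(v)+(1-p)\,e_I^{k,\rho}(v')-o(1),
\]
uniformly in $w,I,v,v'$ and $p$.
\end{lemma}

\begin{proof}
Let $\bar v=pv+(1-p)v'$. Divide the plane into alternating parallel strips orthogonal to $v-v'$, of widths $p\eta\rho'/4$ and $(1-p)\eta\rho'/4$. (If $v=v'$, use any direction.) Let $\varphi$ be the continuous function with $\varphi(0)=0$ and with gradients $v$ and $v'$ on the two kinds of strip. Then $|\varphi(x)-\bar v\cdot x|\le\rho'/2$.

If $t\in I$ is at distance at least $Ck'$ from the ends of $I$, then $t+\varphi$ is slack on $[0,k']^2$. Lemma~\ref{l.cut}(b) gives
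\[
\psi_{k',\rho'}(t,\bar v)\ge\frac{1-o(1)}{k'^2}\int_D\psi_{k,\rho}\big(t+\varphi(x),\nabla\varphi(x)\big)\,dx.
\]
The set $D$ misses a fraction $o(1)$ of the square, and the two kinds of strip fill fractions $p+o(1)$ and $1-p+o(1)$ of it. Now average over $t$. For fixed $x$, the shift by $\varphi(x)=O(k')$ changes the average by $O(k'/\ell)$.
\end{proof}

The following proposition completes the proof of Theorem~\ref{t.local}.

\begin{proposition}\label{p.lower}
Let $u\in P(\nu)$ and $\e>0$. If the words $W_i$ are $\nu$-equidistributed at scale $N_i$, then
\[
\liminf_{i\to\infty}N_i^{-2}\log Z_{W_i}(N_i,u,0,\e N_i)\ge s(\nu,u).
\]
\end{proposition}

\begin{proof}
For $u=0$, Lemma~\ref{l.flat} gives both the claim and the equality $s(\nu,0)=s_0$. If $s(\nu,u)=0$, we need only one pattern. It is provided by Lemma~\ref{l.glue}, since $(1-\delta)u\cdot x$ is $(\delta/2,o(N_i))$-slack on $[0,N_i]^2$ for small $\delta>0$.

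So let $u\ne0$ and $0<s'<s(\nu,u)$. Choose words $w_j$, $\nu$-equidistributed at scale $L_j$, and tolerances $\rho_j^*=o(L_j)$ with $\log Z_{w_j}(L_j,u,0,\rho_j^*)\ge s'L_j^2$. We drop the index $j$. Fix a small $\delta$ with $1/\delta$ an integer, and put $\lambda=1+\delta$. In Steps 1--5, $o(\cdot)$ and $\ll$ refer to $j\to\infty$ with $\delta$ fixed. The constants in $O(\delta)$ depend only on $m,n,u$. For a pattern $f$, define the integer $H(c)$ by $\pi_\gamma f(c)=\gamma(H(c))$.

\medskip\noindent\textbf{Step 1. Removing excursions.}
We may take $\rho^*$ to be a positive integer. Extend each of our patterns $f$ to the plane. Let $e$ be an edge off $\gamma$ whose far end is at distance $t$ from $\gamma$. If $t\le\rho^*+1$, enlarge $\Lambda_L$ by $M(\rho^*+2-t)$ on each side, and let $X_e$ be the union of the $e$-blocks inside the enlarged square. For larger $t$ let $X_e=\varnothing$. These sets decrease as $e$ moves away from $\gamma$, and they contain $\Lambda_L$ when $t\le\rho^*+1$.

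Define $f^*(c)$ by walking from $\pi_\gamma f(c)$ towards $f(c)$ and stopping before the first edge $e$ with $c\notin X_e$. Then $f^*(c)$ is beyond $e$ exactly when $f(c)$ is beyond $e$ and $c\in X_e$. So $f^*$ satisfies \eqref{e.blocks}. It equals $f$ on $\Lambda_L$, and it lies on $\gamma$ outside a square of side $L+o(L)$.

Apply Lemma~\ref{l.prune} on a slightly larger square with $S=\gamma$, and restrict back to $\Lambda_L$. For any $r\to\infty$ that grows slowly enough, we obtain at least $e^{(s'-o(1))L^2}$ patterns on $\Lambda_L$ that stay within $3r$ of $\gamma$ and satisfy $H(c)=u\cdot c+o(L)$.

\medskip\noindent\textbf{Step 2. An intermediate scale.}
For an interval $I$, let $V_I$ be the area of $\{x\in[0,L]^2:u\cdot x\in I\}$. Let $\nu_\ell$ be the law of $w|_{[0,\ell]}$ under $\nu$. For fixed $\ell$, equidistribution gives
\begin{equation}\label{e.tv}
\sum_{\mathbf v}\Big|\frac1{\ell L^2}\sum_{I:\,w|_I=\mathbf v}V_I-\nu_\ell(\mathbf v)\Big|\longrightarrow0.
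\end{equation}
Here $\mathbf v$ runs over paths of length $\ell$, and $I$ over intervals of length $\ell$ with integer ends.

Let $\zeta\to0$ and $r\to\infty$. Let $K_1$ be given by Lemma~\ref{l.scale} for the precision $\zeta$ and $K_0=r/\zeta$. We let $\zeta$ and $r$ vary so slowly that $K_1/\zeta\ll L$ and \eqref{e.tv} holds uniformly for $\ell\le K_1$.

By that lemma, each of our patterns has a scale $K\in[K_0,K_1]$ such that all but $\zeta L^2$ cells lie in \emph{good} squares $Q$ of the grid $K\Z^2$. On a good square, $H$ is within $C\zeta K$ of the affine function $\varphi_Q$ that agrees with it at three corner cells. Record $K$, the set of good squares, and the values of $H$ at the corner cells of all grid squares. There are $e^{o(L^2)}$ possible records, and we keep the patterns with the most frequent one.

Let $u_Q=\nabla\varphi_Q$, so that $|u_Q|\le3$. With $\rho=C\zeta K$, let $Z_Q\ge1$ be the number of patterns on $Q$ within $\rho$ of $\gamma\circ\varphi_Q$. Then
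\begin{equation}\label{e.sumQ}
\sum_{Q\text{ good}}\log Z_Q\ge(s'-o(1))L^2.
\end{equation}
Since $\rho\ll K$, we can choose $\beta\to0$ and integer scales
\[
\rho\ll k\ll\rho_1\ll k_1\ll\rho_2\ll k_2\ll\ell\ll\beta K,
\]
with $k$ divisible by $mn/\delta$.

\medskip\noindent\textbf{Step 3. Decomposing each band.}
Fix one of the $\ell$ partitions of $\R$ into intervals $I$ of length $\ell$ with integer ends. All estimates are uniform in this choice. For good $Q$, let $A_{Q,I}$ be the area of $\{x\in Q:\varphi_Q(x)\in I\}$. We claim that
\begin{equation}\label{e.flux}
\sum_I\Big|V_Iu-\sum_QA_{Q,I}u_Q\Big|=o(L^2).
\end{equation}
Let $\Phi_I$ be the projection of $\R$ onto $\overline I$, so that $\sum_I|\Phi_I(a)-\Phi_I(b)|=|a-b|$. For Lipschitz functions $F,G$ on a square $Q$, the divergence theorem gives
\[
\sum_I\Big|\int_Q\nabla(\Phi_I\circ F)-\int_Q\nabla(\Phi_I\circ G)\Big|\le\int_{\partial Q}|F-G|.
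\]
Fix one of our patterns $f$ and interpolate its $H$ to a Lipschitz function. Apply the inequality to $H$ and $u\cdot x$ on $[0,L]^2$, and to $H$ and $\varphi_Q$ on each good square. The region outside the good squares contributes at most the integral of $|\nabla H|$ over it, which is $o(L^2)$. This proves \eqref{e.flux}.

Suppose first that $|u_Q|\ge\beta$. The image of Lebesgue measure on $Q$ under $\varphi_Q$ has a unimodal density, bounded by $CK/|u_Q|$. Averaging this density over each $I$ changes it by $O(K\ell/\beta)=o(K^2)$ in $L^1$. So Lemma~\ref{l.cut}(a) gives
\begin{equation}\label{e.ZQ}
\log Z_Q\le\sum_IA_{Q,I}\,e_I^{k,2\rho}(u_Q)+o(K^2).
\end{equation}
Discard the pair $(Q,I)$ unless $\varphi_Q$ takes every value of $I$ at distance at least $3M\ell$ from $\partial Q$. By the same bound on the density, the discarded area in $Q$ is $o(K^2)$. Every remaining pair satisfies
\begin{equation}\label{e.weak}
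h(\K_w(t,t'),u_Q)\le t'-t+C\rho\qquad\text{for }t\le t'\text{ in }I.
\end{equation}
To see this, take a cell $c$ at distance at least $3M\ell-1$ from $\partial Q$ with $\varphi_Q(c)=t+O(1)$, and put $q=\gamma(t'+C\rho)$. By Lemma~\ref{l.ext}(a), $H\le t'+C\rho$ on $c+\K(f(c),q)$. This rectangle lies in $Q$, where $|H-\varphi_Q|\le\rho$. It is within $C\rho$ of $c+\K_w(t,t')$, and \eqref{e.weak} follows.

If $|u_Q|<\beta$, then $\log Z_Q\le(s_0+o(1))K^2$ by Lemma~\ref{l.flat}. In this case replace $u_Q$ by $0$, keeping the areas $A_{Q,I}$. Then \eqref{e.ZQ} holds by the second part of that lemma, \eqref{e.weak} is trivial, and \eqref{e.flux} remains true.

Each $I$ now has a finite list of \emph{phases} $(A,v)=(A_{Q,I},u_Q)$. Add one more phase, with a slope of norm $1/(4M)$, so that $\sum Av=V_Iu$ exactly. Such a slope satisfies \eqref{e.weak}, and by \eqref{e.flux} the total added area is $o(L^2)$.

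Finally, replace each phase $(A,v)$ by $(\lambda A,v/\lambda)$. This preserves $\sum Av$. With $\eta=\delta/2$ and $\rho_0=C\rho$, the new slopes are $(\eta,\rho_0)$-slack on $I$. Summing over the new phases of $I$, put
\[
A_I=\sum A,\qquad E_I=\sum A\,e_I^{\lambda k,\rho_0}(v).
\]
By \eqref{e.sumQ}, \eqref{e.ZQ} and Lemma~\ref{l.dilate},
\begin{equation}\label{e.totals}
\sum_IA_I\le(\lambda+o(1))L^2,\qquad\sum_IE_I\ge(s'/\lambda-o(1))L^2.
\end{equation}

\medskip\noindent\textbf{Step 4. Straightening.}
For $A_I>0$ let $\theta_I=V_I/A_I$. The point $(\theta_Iu,E_I/A_I)\in\R^3$ is a convex combination of the points $(v,e_I^{\lambda k,\rho_0}(v))$ given by the phases of $I$. By Carath\'eodory's theorem, four phases suffice. Merge them in two pairs by Lemma~\ref{l.lam}, passing to the scale $(k_1,\rho_1)$. Then merge the two results, passing to $(k_2,\rho_2)$. We find that $\theta_Iu$ has norm at most $3$, that it is $(\eta,\rho_0)$-slack on $I$, and that
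\begin{equation}\label{e.straight}
e_I^{k_2,\rho_2}(\theta_Iu)\ge E_I/A_I-o(1),
\end{equation}
uniformly in $I$.

Call $I$ \emph{shallow} if $\theta_I<\delta$. For shallow $I$, \eqref{e.straight} and Lemma~\ref{l.flat} give $E_I\le(s_0+O(\delta)+o(1))A_I$. By \eqref{e.totals}, the sum of $V_I$ over shallow $I$ is at most $2\delta L^2$.

\medskip\noindent\textbf{Step 5. Averaging.}
We now use all $\ell$ partitions. Let $\alpha$ be the sum of $A_I/(\ell L^2)$ over all shallow intervals. Let $\kappa$ be the measure with an atom of mass $V_I/(\ell L^2)$ at $(w|_I,\theta_I)$, for every other interval with $A_I>0$. By \eqref{e.tv}, we can remove mass $o(1)$ from $\kappa$ so that its first marginal is at most $\nu_\ell$.

Let $e(\mathbf v,\theta)$ be defined like $e_I^{k_2,\rho_2}(\theta u)$ for $w|_I=\mathbf v$, but omitting the values of $t$ within $Ck_2$ of the ends of $I$. It depends only on $\mathbf v$ and $\theta$, and it differs from the full average by $o(1)$. Since $\theta\ge\delta$ on the support of $\kappa$, Step 4 and \eqref{e.totals} give, for large $j$,
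\begin{equation}\label{e.kappa}
|\kappa|\ge1-3\delta,\qquad\int\frac{d\kappa}\theta+\alpha\le1+2\delta,\qquad\int\frac{e(\mathbf v,\theta)}\theta\,d\kappa+s_0\alpha\ge s'-O(\delta).
\end{equation}
Fix $j$ so large that \eqref{e.kappa} holds, and that the ratios of consecutive scales are as large as needed below in terms of $\delta$ and $u$.

\medskip\noindent\textbf{Step 6. Stacking the bands along the second word.}
Write $W=W_i$ and $N=N_i$, and let $i\to\infty$. Take a stationary renewal process on $\Z$ with gaps uniform on $\{\ell,\ell+1\}$. Mark the interval of length $\ell$ that starts at each renewal point. If $W$ reads $\mathbf v$ on a marked interval and $\nu_\ell(\mathbf v)>0$, \emph{assign} to it the speed $\theta$ with probability $\kappa(\mathbf v,\theta)/\nu_\ell(\mathbf v)$, independently of everything else. Give the rest of the line the speed $\theta_*=1/(4M|u|)$.

Let $F:\R\to\R$, with $F(0)=0$, be the non-decreasing function that crosses each interval at its speed and pauses for a time $b\ell$ at each renewal point. Put
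\[
\Theta=\frac1{\ell+1/2}\Big(\ell\int\frac{d\kappa}\theta+\frac{\ell(1-|\kappa|)+1/2}{\theta_*}+b\ell\Big).
\]
Take $b$ to be the least number that is at least $\alpha+\delta$ and makes $\Theta\ge1$. By \eqref{e.kappa}, $\Theta=1+O(\delta)$.

The renewal process is aperiodic, so its correlations decay. By Chebyshev's inequality and the equidistribution of $W$, we can fix realizations with the following property. On every interval $[aN,a'N]$, the renewal points have density $1/(\ell+1/2)+o(1)$, and the intervals assigned $(\mathbf v,\theta)$ have density $\kappa(\mathbf v,\theta)/(\ell+1/2)+o(1)$. In particular $F(y)=y/\Theta+o(N)$ for $y=O(N)$.

We check that $\varphi(x)=F(u\cdot x)$ is slack for $W$, using the vector $u$ in Definition~\ref{d.slack}. The function $F$ has slope at most $3/|u|$, and $h(\K_W(t,t'),u)$ is additive over intervals. An assigned interval is crossed in time $\ell/\theta$, and it contributes at most
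\[
\big((1-\eta)\ell+\rho_0\big)/\theta\le(1-\eta/2)\,\ell/\theta.
\]
Any other unit interval is crossed in time $1/\theta_*$ and contributes at most $M|u|=1/(4\theta_*)$. The two incomplete intervals at the ends cause an error of at most $C\rho_0/\delta\le\rho_2$. So $\varphi$ is $(\eta',\rho_2)$-slack, where $\eta'$ depends only on $\delta$ and $u$.

Apply Lemma~\ref{l.cut}(b) on $[0,N]^2$ at the scale $(k_2,\rho_2)$. Away from the sides of the square, the integrand is a function of $y=u\cdot x$. Its integral in $y$ over an assigned interval is at least $\ell\,e(\mathbf v,\theta)/\theta$. Over a pause it is at least $(b\ell-Ck_2)(s_0-\delta)$, by Lemma~\ref{l.flat}. By \eqref{e.kappa}, its mean over every interval of length proportional to $N$ is eventually at least $s'-O(\delta)$.

We obtain at least $\exp((s'-O(\delta))N^2)$ patterns within bounded distance of the lift of $W$ evaluated at $\varphi$. On $\Lambda_N$ we have $|\varphi(x)-u\cdot x|\le O(\delta)N+o(N)$. So for small $\delta$ these patterns are counted by $Z_W(N,u,0,\e N)$. Let $\delta\downarrow0$ and $s'\uparrow s(\nu,u)$.
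\end{proof}

\subsection{Properties of the local entropy}\label{s.props}

\begin{lemma}\label{l.frozen}
If $h(\K(\nu),u)=1$, then $s(\nu,u)=0$.
\end{lemma}

\begin{proof}
Reflecting the lattice and the labels, we may assume that $u_1,u_2\ge0$. Take a sequence as in \eqref{e.defs} and drop the index. Extend a pattern counted by $Z_w(L,u,0,\rho)$ to a height function $f$, and define $H$ as above. Let $z_t=(r_t,r_t')$ be the upper right corner of $\kk(\tau^tw)$, and let $U_t=\{H<t\}$. By \eqref{e.blocks}, $U_t+z_t\subset U_{t+1}$. Put
\[
X=\Lambda_L\cap\bigcup_t\big(U_{t+1}\setminus(U_t+z_t)\big).
\]
Since the sets $U_{t+1}\setminus U_t$ partition the cells,
\[
|X|\le L^2-\sum_t\Big(|U_t\cap(\Lambda_L-z_t)|-|U_t\cap\Lambda_L|\Big).
\]
A term with $z_t=(r_t,0)$ compares $U_t$ on strips of width $r_t$ along the left and right sides of $\Lambda_L$. The contribution of row $y$ to these terms is therefore
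\[
\sum_{u_2y<t\le u_1L+u_2y}r_t+O(\rho+1)=u_1L\,h\big(\K(\nu),(1,0)\big)+o(L),
\]
uniformly in $y$. The columns give the analogous expression with $u_2$. The whole sum is thus $h(\K(\nu),u)L^2+o(L^2)$, and $|X|=o(L^2)$.

If $H(c-z_t)<t$, then $H(c)\le t$. If $c\in\Lambda_L\setminus X$, this inequality $H(c-z_t)<t$ holds for $t=H(c)$. Hence, for such $c$,
\[
H(c)=\min\{t:H(c-z_t)<t\}.
\]
If $f(c)\notin\gamma$, then $c$ lies in a block on which $H$ has a constant value $t$. The upper right cell $c'$ of that block satisfies $H(c'-z_t)=t$. So $c'\in X$ if $c'\in\Lambda_L$.

Now reveal $X$, and then reveal $f$ row by row, from left to right. The height of a cell is forced unless the cell is within distance $2M$ of $X$ or of the boundary of $\Lambda_L$. There are $o(L^2)$ such cells. So there are $e^{o(L^2)}$ patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.props}]
Boundedness is clear. We have already shown that $s(\nu,0)=s_0$ and that $s$ vanishes on $\partial P(\nu)$.

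Let $(\nu_i,u_i)\to(\nu,u)$. For each $i$, take a sufficiently late term of a nearly optimal sequence in \eqref{e.defs} for $(\nu_i,u_i)$. These terms form a sequence that is allowed in \eqref{e.defs} for $(\nu,u)$. This proves upper semicontinuity.

Let $u,u'$ lie in the interior of $P(\nu)$. Let $w_j$ be $\nu$-equidistributed at scale $\ell_j$, and put $I=[0,\ell_j]$. Choose $\rho\ll k\ll\rho'\ll k'\ll\ell_j$, with all ratios tending to zero slowly. Then for any integers $t_j\in I$, the words $\tau^{t_j}w_j$ are $\nu$-equidistributed at the scales $k$ and $k'$. Also $u$ and $u'$ are $(\eta,\rho)$-slack on $I$ for some fixed $\eta$. By Proposition~\ref{p.lower} and a diagonal argument, we can choose $\rho/k\to0$ so slowly that
\[
e_I^{k,\rho}(u)\ge s(\nu,u)-o(1),\qquad e_I^{k,\rho}(u')\ge s(\nu,u')-o(1).
\]
By \eqref{e.defs}, $e_I^{k',\rho'}(\bar u)\le s(\nu,\bar u)+o(1)$ for each convex combination $\bar u$ of $u$ and $u'$. Lemma~\ref{l.lam} now shows that $s(\nu,\cdot)$ is concave in the interior of $P(\nu)$, and hence continuous there. It is non-negative, upper semicontinuous and zero on the boundary. So it is continuous and concave on all of $P(\nu)$.
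\end{proof}

\section{Proof of the variational principle}\label{s.global}

In this section we pass from squares to general domains. We first match height functions with admissible profiles, and then prove Theorem~\ref{t.main} and Corollary~\ref{c.words}.

We record some consequences of Definition~\ref{d.conv}. By (i), the geodesic $[\iota_Np,\iota_Nq]$ is within Hausdorff distance $o(N)$ of $\iota_N([p,q])$. So every vertex of $S_N$ is within $o(N)$ of $\iota_N(\cS)$. The measures $\mu_{pq}$ are invariant, have mass $d(p,q)$, and are additive along arcs. By (i) and the compactness of $\cS$, the convergence in (ii) is uniform in $p$ and $q$. In particular,
\begin{equation}\label{e.Kconv}
N^{-1}\K(\iota_Np,\iota_Nq)\longrightarrow\K(\mu_{pq})\qquad\text{uniformly in }p,q.
\end{equation}

\begin{lemma}\label{l.compact}
Every sequence of height functions $f_N$ has a subsequence that converges in the sense of Definition~\ref{d.conv}.
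\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the pseudometrics $N^{-1}d(f_N(\lfloor Nx\rfloor),f_N(\lfloor Ny\rfloor))$ on $\Delta$ converge uniformly along a subsequence. Let $\cS$ be the metric quotient of the limit, and $g_0$ the quotient map. The space $\cS$ is compact and connected, and it satisfies the four-point condition. It is therefore a real tree \cite[Chapter~3]{Eva08}. Choose $x_p\in g_0^{-1}(p)$ and put $\iota_Np=f_N(\lfloor Nx_p\rfloor)$. Then (i) and (iii) hold. Along a further subsequence, (ii) holds on a countable dense set of pairs, and hence for all pairs by (i).
\end{proof}

\begin{lemma}\label{l.approx}
Suppose that the boundary conditions converge.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item For every $\e>0$ and all large $N$, we have $\cH_N=\bigcup_{g\in\cA}B_N(g,\e)$.
\item For every $g\in\cA$ there are $\hat f_N\in\cH_N$ within $o(N)$ of $\iota_Ng(\cdot/N)$ on $N\Delta$.
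\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take any elements $f^{(N)}\in\cH_N$. Choose $g_N:\Delta\to\cS$ such that $\iota_Ng_N(x)$ is within $o(N)$ of $\pi_Nf^{(N)}(\lfloor Nx\rfloor)$. Along a subsequence, $g_N$ converges uniformly to a Lipschitz map $g$. It equals $g_0$ off $\overline\Omega$, and so off $\Omega$ by continuity. Each $\pi_Nf^{(N)}$ is a height function. So Lemma~\ref{l.ext}, \eqref{e.BK} and \eqref{e.Kconv} show that $g\in\cA$. Since the elements $f^{(N)}$ were arbitrary, (a) follows.

(b) Fix a finite $\delta$-dense subset of $\Omega$. Start from the pattern $f_N$ on $N\Delta\setminus R_N$, which is within $o(N)$ of $\iota_Ng$. For each point $x$ of the finite set in turn, we add the cell $c_*=\lfloor Nx\rfloor$, with a value within $o(N)$ of $q=\iota_Ng(x)$.

Let $(c,p)$ be a pair that is already present. By admissibility and \eqref{e.Kconv}, $c_*-c$ is within $o(N)$ of the complement of $\K(p,q)$, uniformly in $c$. Every two steps of $q$ towards $p$ move all four sides of $\K(p,q)$ inwards by at least one unit, until the rectangle is trivial. By \eqref{e.BK}, $q$ is therefore within $o(N)$ of the subtree allowed by $(c,p)$. The allowed subtrees have a common vertex, by the proof of Lemma~\ref{l.ext}. In a tree, the distance to a non-empty intersection of subtrees is the largest of the distances to the subtrees. So we can choose a compatible value within $o(N)$ of $q$.

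Extend the final pattern, and replace it by $f_N$ outside $N\Delta$. Definition~\ref{d.height} is local, so the result is in $\cH_N$. It is within $C\delta N+o(N)$ of $\iota_Ng$. Now let $\delta\to0$ slowly with $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $g\in\cA$ and $\zeta>0$. Let $x\in\Omega$ be a point where the conclusion of Lemma~\ref{l.diff} holds, with $u=0$ in the flat case. Put $Q_{x,\delta}=x+[0,\delta]^2$, and let $z_N\in\LL$ be within bounded distance of $Nx$. If $u\ne0$, let $\gamma_N$ be a geodesic through the $\iota_N$-images of the two ends of the arc $\sigma$, oriented like $\sigma$, with $\gamma_N(0)$ within $o(N)$ of $\iota_Ng(x)$. If $u=0$, take any geodesic with $\gamma_N(0)=\iota_Ng(x)$.

Suppose that $\delta_j\to0$ and that $N_j\to\infty$ fast enough, and put $L_j=\delta_jN_j$. By \eqref{e.tangent}, with $N=N_j$,
\begin{equation}\label{e.blowup}
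d\big(\iota_Ng(c/N),\gamma_N(u\cdot(c-z_N))\big)=o(L_j)\qquad\text{on }NQ_{x,\delta_j}.
\end{equation}
When $u\neq0$, the words of $\gamma_{N_j}$ are also $\nu$-equidistributed at scale $L_j$. We deduce two local estimates. Each holds for all small $\delta$, and then for all large $N$.
\begin{enumerate}[label=(\Alph*),leftmargin=24pt]
\item At most $\exp((s_g(x)+\zeta)\delta^2N^2)$ patterns on $NQ_{x,\delta}$ are within $\delta^2N$ of $\iota_Ng$.
\item At least $\exp((s_g(x)-\zeta)\delta^2N^2)$ height functions agree with $\hat f_N$ outside $NQ_{x,\delta}$ and on its boundary cells.
\end{enumerate}
It is enough to verify them along sequences $(\delta_j,N_j)$ as above. Estimate (A) follows from \eqref{e.blowup} and \eqref{e.defs}, or from Lemma~\ref{l.flat} when $u=0$.

Estimate (B) is trivial if $u\in\partial P(\nu)$, since then $s_g(x)=0$. Otherwise the function $u\cdot(c-z_N)$ is $(\eta,o(L_j))$-slack on the square, for some fixed $\eta>0$. Let $\e'>0$ be small. By Proposition~\ref{p.lower}, or Lemma~\ref{l.flat} when $u=0$, at least $\exp((s_g(x)-o(1))L_j^2)$ patterns on the square are within $\e'L_j$ of $\gamma_N(u\cdot(c-z_N))$. Restrict them to the cells at distance at least $C_1\e'L_j$ from the boundary cells. This loses a factor of at most $e^{C\e'L_j^2}$. Lemma~\ref{l.glue} joins each restriction to the values of $\hat f_N$ on the boundary cells. Taking $\e'$ small proves (B).

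By the Lebesgue differentiation and Vitali covering theorems, there are finitely many disjoint squares $Q_{x,\delta}\subset\Omega$, as small as we wish, with the following properties. They satisfy (A) and (B). The mean of $s_g$ on each is within $\zeta$ of $s_g(x)$. They cover $\Omega$ up to measure $\zeta$.

\medskip\noindent\textbf{Lower bound in (a).}
The modifications in (B) can be made independently in the different squares. If the squares are small compared with $\e$, the resulting height functions lie in $B_N(g,\e)$. Hence $\liminf N^{-2}\log|B_N(g,\e)|\ge\Ent(g)-C\zeta$.

\medskip\noindent\textbf{Upper bound in (a).}
Apply Lemma~\ref{l.prune} on $N\Delta$, with $S=S_N$, to the restrictions of the elements of $B_N(g,\e)$. At the cost of a factor $e^{\zeta N^2}$, we obtain patterns that equal $f_N$ off $R_N$ and are within $\e N+O(1)$ of $\iota_Ng$ itself. If $\e<\delta^2$ for each of our squares, (A) bounds the number of their restrictions to the squares. At most $2\zeta N^2$ cells of $R_N$ remain. Hence $\limsup N^{-2}\log|B_N(g,\e)|\le\Ent(g)+C\zeta$ for small $\e$. Since $\zeta$ is arbitrary, (a) is proved.

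\medskip\noindent\textbf{Parts (b) and (c).}
The set $\cA$ is non-empty by Lemma~\ref{l.approx}(a). By (a), $\Ent$ is upper semicontinuous on $\cA$, so it attains its maximum. Part (a) also gives the lower bound in (b).

For each $g\in\cA$, choose $\e_g\le\e$ such that
\[
\limsup_{N\to\infty}N^{-2}\log|B_N(g,\e_g)|<\max\Ent+\zeta,
\]
and such that this upper limit is less than $\max\Ent$ when $g$ is not a maximizer. Finitely many of the balls of radius $\e_g/3$ about the profiles $g$ cover $\cA$. By Lemma~\ref{l.approx}(a), the corresponding sets $B_N(g,\e_g)$ cover $\cH_N$ for large $N$. This proves the upper bound in (b). The sets centred at non-maximizers contain a fraction at most $e^{-cN^2}$ of $\cH_N$, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.words}]
Let $w^\pm$ be a word whose first label changes by $\pm1$ at each $b$-vertex, and whose second label increases by $1$ at each $a$-vertex. It is periodic. Let $\nu^\pm$ be the uniform measure on its orbit and $\gamma^\pm$ a lift. The right side of $\K(\nu^+)$ is at $1/2$, and that of $\K(\nu^-)$ is at $(m-1)/2$. So for $u=(2/(m-1),0)$,
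\[
h(\K(\nu^+),u)=\frac1{m-1},\qquad h(\K(\nu^-),u)=1.
\]
Apply Lemma~\ref{l.glue} to $(1-\delta)u\cdot x$, with $\delta\to0$ slowly. This gives height functions $f_N^\pm$ within $o(N)$ of $\gamma^\pm(u\cdot c)$ on $N\Delta$. They converge, with $\cS=[-u_1,u_1]$, $g_0(x)=u\cdot x$ and $\iota_Nt=\gamma^\pm(Nt)$. Let $R_N^\pm$ be the union of the tiles that meet $N\Omega$, with any holes filled in.

Each admissible profile is a real function whose gradient lies in $P(\nu^\pm)$ and has mean $u$ over $\Omega$. By concavity and Jensen's inequality, $\max\Ent=s(\nu^\pm,u)$. By Theorem~\ref{t.props}, $s(\nu^-,u)=0$. Concavity along the segment from $0$ to $(m-1)u\in\partial P(\nu^+)$ gives $s(\nu^+,u)\ge(1-\frac1{m-1})s_0$. Theorem~\ref{t.main}(b) completes the proof.
\end{proof}

\appendix
\section{Two facts about Lipschitz maps}\label{s.app}

The first fact is a standard quantitative form of Rademacher's theorem.

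\begin{lemma}\label{l.scale}
For every $\zeta>0$ and $K_0$ there is $K_1$ with the following property. Let $L\ge K_1/\zeta$, and let $H:\Lambda_L\to\R$ change by at most $2$ between adjacent cells. Then for some multiple $K\in[K_0,K_1]$ of $mn$, all but $\zeta L^2$ cells lie in squares of the grid $K\Z^2$ on which $H$ is within $\zeta K$ of an affine function.
\end{lemma}

\begin{proof}
Interpolate $H$ to a $C$-Lipschitz function. We first claim that there are an integer $b$ and $\chi>0$, depending only on $\zeta$, with the following property. If the means of $\nabla H$ on the $b^2$ equal subsquares of a $K$-square have variance at most $\chi$, then $H$ is within $\zeta K$ of an affine function on that square. Otherwise, rescale a sequence of counterexamples with $b\to\infty$ and $\chi\to0$ to the unit square. Along a subsequence their gradients converge weakly to a constant. So, up to additive constants, the functions converge uniformly to an affine function, a contradiction.

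Consider the nested grids of sides $mn\lceil K_0\rceil b^i$, $0\le i\le J$. Take $K_1$ to be four times the largest side. The coarsest squares contained in $\Lambda_L$ cover all but $\zeta L^2/2$ cells. On their union, the conditional means of $\nabla H$ form a bounded martingale. So one of its $J$ increments has mean square at most $C/J$. For large $J$, Markov's inequality shows that the variance condition fails on a proportion at most $\zeta/2$ of the squares at that scale.
\end{proof}

\begin{lemma}\label{l.diff}
Let $g\in\cA$. At almost every $x\in\Omega$, either $g$ is flat, or \eqref{e.tangent} holds for some arc $\sigma$, some $\nu\in\cP$ and some $u\in P(\nu)\setminus\{0\}$. The pair $(\nu,u)$ can be chosen measurably in $x$.
\end{lemma}

\begin{proof}
Take a dense sequence $p_0,p_1,\dots$ in $\cS$. Let $\sigma_k:[0,l_k]\to\cS$ be the unit speed arc from the subtree spanned by $p_0,\dots,p_{k-1}$ to $p_k$. Let $\sigma_k(g_k(x))$ be the projection of $g(x)$ onto this arc. Then
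\[
d(g(x),g(y))=\sum_k|g_k(x)-g_k(y)|.
\]
So $(g_k)_k$ is a Lipschitz map into $\ell^1$. A Lipschitz map from $\R^2$ into a Banach space with the Radon--Nikodym property, such as $\ell^1$, is differentiable almost everywhere \cite[Chapter~6]{BL00}.

Let $X_k\subset[0,l_k]$ consist of the endpoints, the points where later arcs are attached, and the points where $t\mapsto\mu_{\sigma_k(0)\sigma_k(t)}$ is not weakly differentiable. It has measure zero, by Lebesgue's theorem applied to a countable dense set of test functions. Hence $\nabla g_k=0$ almost everywhere on $g_k^{-1}(X_k)$.

If $g_k(x)\notin X_k$, then $g(x)=\sigma_k(g_k(x))$, and this can happen for at most one $k$. So at almost every $x$, at most one of the gradients $\nabla g_k(x)$ is non-zero. If all vanish, $g$ is flat at $x$. Otherwise \eqref{e.tangent} holds with $\sigma=\sigma_k(g_k(x)+\cdot)$, with $u=\nabla g_k(x)$, and with $\nu$ the weak derivative at $g_k(x)$.

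Finally, let $u\cdot z=1$. Apply admissibility to $x$ and $x+\delta z$, and let $\delta\downarrow0$. This gives $z\notin\operatorname{int}\K(\nu)$. The interior of $\K(\nu)$ contains $0$ and misses the line $u\cdot z=1$, so $h(\K(\nu),u)\le1$.
\end{proof}

\begin{thebibliography}{BNRR95}

\bibitem[BGS21]{BGS21}
R.~Basu, S.~Ganguly, and A.~Sly. Upper tail large deviations in first passage percolation. \emph{Comm. Pure Appl. Math.}, 74:1577--1640, 2021.

\bibitem[BL00]{BL00}
Y.~Benyamini and J.~Lindenstrauss. \emph{Geometric Nonlinear Functional Analysis, Vol.~1}. American Mathematical Society, 2000.

\bibitem[BNRR95]{BNRR95}
D.~Beauquier, M.~Nivat, E.~R\'emila, and M.~Robson. Tiling figures of the plane with two bars. \emph{Comput. Geom.}, 5:1--25, 1995.

\bibitem[BO26]{BO26}
A.~Bufetov and E.~Obukhov. The limit shape of uniform alternating sign matrices. arXiv:2612.02173, 2026.

\bibitem[CKP01]{CKP01}
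H.~Cohn, R.~Kenyon, and J.~Propp. A variational principle for domino tilings. \emph{J. Amer. Math. Soc.}, 14:297--346, 2001.

\bibitem[CL90]{CL90}
J.~H. Conway and J.~C. Lagarias. Tiling with polyominoes and combinatorial group theory. \emph{J. Combin. Theory Ser. A}, 53:183--208, 1990.

\bibitem[CSW23]{CSW23}
N.~Chandgotia, S.~Sheffield, and C.~Wolfram. Large deviations for the 3D dimer model. arXiv:2304.08468, 2023.

\bibitem[Dac08]{Dac08}
B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations}. Springer, second edition, 2008.

\bibitem[DLM24]{DLM24}
S.~Das, Y.~Liao, and M.~Mucciconi. Lower tail large deviations of the stochastic six vertex model. arXiv:2407.08530, 2024.

\bibitem[DR21]{DR21}
D.~Dhar and R.~Rajesh. Entropy of fully packed hard rigid rods on $d$-dimensional hypercubic lattices. \emph{Phys. Rev. E}, 103:042130, 2021.

\bibitem[Eva08]{Eva08}
S.~N. Evans. \emph{Probability and Real Trees}. Lecture Notes in Mathematics 1920. Springer, 2008.

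\bibitem[GDJ07]{GDJ07}
A.~Ghosh, D.~Dhar, and J.~L. Jacobsen. Random trimer tilings. \emph{Phys. Rev. E}, 75:011115, 2007.

\bibitem[KK92]{KK92}
C.~Kenyon and R.~Kenyon. Tiling a polygon with rectangles. In \emph{Proc. 33rd IEEE Symposium on Foundations of Computer Science}, 610--619, 1992.

\bibitem[KMT17]{KMT17}
A.~Krieger, G.~Menz, and M.~Tassy. Homogenization of the variational principle for discrete random maps. arXiv:1710.11330, 2017.

\bibitem[LT24]{LT24}
P.~Lammers and M.~Tassy. Macroscopic behavior of Lipschitz random surfaces. \emph{Probab. Math. Phys.}, 5, 2024.

\bibitem[MT20]{MT20}
G.~Menz and M.~Tassy. A variational principle for a non-integrable model. \emph{Probab. Theory Related Fields}, 177, 2020. arXiv:1610.08103.

\bibitem[PST16]{PST16}
I.~Pak, A.~Sheffer, and M.~Tassy. Fast domino tileability. \emph{Discrete Comput. Geom.}, 56:377--394, 2016.

\bibitem[R\'em05]{Rem05}
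E.~R\'emila. Tiling a polygon with two kinds of rectangles. \emph{Discrete Comput. Geom.}, 34:313--330, 2005.

\bibitem[She05]{She05}
S.~Sheffield. Random surfaces. \emph{Ast\'erisque}, 304, 2005.

\bibitem[Tas14]{Tas14}
M.~Tassy. \emph{Tiling by bars}. PhD thesis, Brown University, 2014.

\bibitem[Thu90]{Thu90}
W.~P. Thurston. Conway's tiling groups. \emph{Amer. Math. Monthly}, 97:757--773, 1990.

\end{thebibliography}
\end{document}
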